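\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[No gradient dynamics for the Ising lattice gas]{Non existence of gradient dynamics for the Ising lattice gas in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

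\begin{document}

\begin{abstract}
We prove that in dimension $d\geq 2$, at any finite temperature, no translation covariant exclusion process with non trivial finite range rates can both preserve an Ising Gibbs measure and satisfy the gradient condition. Reversibility is not assumed. We also prove that no conservative finite range dynamics preserving such a measure carries a stationary current. Both facts follow from a Hodge decomposition relative to the Gibbs measure, which shows that the dynamics is a superposition of local cycles. The same conclusions hold for Lebesgue almost every interaction of any given finite range. For non conservative Ising dynamics the decomposition into local cycles holds except when $d=2$ and the magnetic field vanishes, where it fails.
\end{abstract}

\maketitle

\section{Introduction}

On diffusive scales the density of a stochastic lattice gas is expected to solve an equation of the form
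\begin{equation}\label{hydro}
\partial_t\rho=\nabla\cdot\big(D(\rho)\nabla\rho\big)\,,
\end{equation}
see \cite{KL,Sp}. The theory is simplest for models with two properties. The first is that the invariant measures are Gibbs measures for a known Hamiltonian $H$. The second is the \emph{gradient condition}, which asks that each component of the microscopic current be a discrete divergence of local functions,
\begin{equation}\label{gradintro}
j_i=\sum_{k=1}^d\big(\tau_{e_k}h_{i,k}-h_{i,k}\big)\,.
\end{equation}
The matrix $D$ is then given by static averages. Without \eqref{gradintro} one needs the non gradient method \cite{VY}, and $D$ is known only through a variational formula.

Many rates are compatible with a given $H$, and it is natural to ask whether some of them satisfy \eqref{gradintro}. The question goes back to \cite{KLS} and to Section 2.4 in Part II of \cite{Sp}. In dimension one the answer is positive: there are examples in \cite{KLS,FHU}, and Nagahata \cite{N} constructed reversible gradient rates for every finite range interaction. For $d\geq2$ the problem has, to our knowledge, remained open even for the nearest neighbor Ising model. For rates of a fixed range it is a finite linear problem, but the range is at our disposal. The difficulty is recalled by De Carlo, Gabrielli and Gon\c calves \cite{DGG}, who obtain non reversible gradient models with Bernoulli invariant measures by letting particles rotate around the faces of the lattice.

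A related question concerns driven systems. In dimension one there are lattice gases which preserve the Ising measure and carry a current \cite{KLS}. In higher dimension the usual driven rates do not preserve the equilibrium measure \cite{KLS,T}, and one may ask whether any rates do. Some consequences of a positive answer are studied in \cite{As}.

We answer both questions in the negative. Let $d\geq 2$ and
\begin{equation}\label{ising}
H=-K\sum_{x\in\Z^d}\sum_{i=1}^d\sigma_x\sigma_{x+e_i}-\lambda\sum_{x\in\Z^d}\sigma_x\,,\qquad K\neq0\,.
\end{equation}
Consider any conservative, translation covariant dynamics of finite range which preserves one Gibbs measure of \eqref{ising}. Long jumps, simultaneous jumps and degenerate rates are allowed. We show that the mean current is zero at every density. We also show that \eqref{gradintro} holds only if no transition moves the center of mass. The results extend to almost every finite range interaction. Some interactions, $H=0$ for instance, have to be excluded, and we do not determine the exceptional null set.

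Our starting point is the idea of \cite{DGG}, based on the functional Hodge decomposition of \cite{DG}, that the divergence free part of a current may be the circulation of a \emph{local} function. We apply it to a different vector field. Stationarity of a Gibbs measure is expressed by an identity $f=\nabla\cdot h$, where the local function $f$ measures the lack of balance of the transitions near the origin. The conditional expectations of $f$ vanish, so $h$ is divergence free when averaged in a box. We prove that any such field has the form
\begin{equation}\label{hodgeintro}
h=C+\curl g+n\,,
\end{equation}
where $C$ is constant, $g$ is local, and $n$ has vanishing conditional expectations. Consequently every dynamics preserving the Ising measure is a superposition of local cycles in configuration space, like the models built in \cite{DG,DGG}. For Bernoulli measures the conservative version of \eqref{hodgeintro} is false, and this leaves room for the asymmetric exclusion process.

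The obstruction to \eqref{hodgeintro} is a local conserved quantity of the transfer matrix. We prove that there is none, unless $d=2$ and $\lambda=0$. The strategy of examining the longest terms of a conserved quantity is due to Shiraishi \cite{Sh}. It was applied to quantum Ising Hamiltonians by Chiba \cite{C1,C2}, and the use of a transverse direction appears in \cite{C2,ST}. These works do not cover transfer matrices. In dimension two our argument rests on the irreducibility of the transfer matrices of a diagonal strip.

The method also applies without a conservation law. K\"unsch \cite{Ku} found an irreversible spin flip dynamics for the planar Ising model in zero field. Godr\`eche and Bray \cite{GB,G} found by computation that on the cubic lattice, for spin symmetric rates depending on nearest neighbors, stationarity forces detailed balance. Our theorem gives the corresponding dichotomy for rates of arbitrary range, with detailed balance replaced by balance in a finite box.

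\smallskip

Here is the plan of the paper.

In Section \ref{sec:models} we define the dynamics, write the stationarity condition, and formulate the Hodge decomposition relative to a Gibbs measure.

In Section \ref{sec:main} we state the main theorems and deduce the dynamical ones from the decomposition.

In Section \ref{sec:proof} we prove the decomposition.

In Section \ref{sec:more} we treat generic interactions, driven lattice gases and the Green--Kubo formula.

\subsection{Notation}

Throughout, $d\geq2$. For a configuration $\eta\in\{0,1\}^{\Z^d}$ we put $\sigma_x=2\eta(x)-1$ and, for finite $A$, $\sigma_A=\prod_{x\in A}\sigma_x$. The monomials $\sigma_A$ form a basis of the space $\cF$ of real local functions. Translations act by $\tau_x\sigma_A=\sigma_{A+x}$. We write $\eta^A$ for the configuration obtained by reversing the occupation variables in $A$, and $\partial_AF(\eta)=F(\eta^A)-F(\eta)$.

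Let $\nabla_i=\tau_{e_i}-1$. The divergence of $h\in\cF^d$ is $\nabla\cdot h=\sum_i\nabla_ih_i$. The circulation of an antisymmetric matrix $g$ of local functions is the field $(\curl g)_i=\sum_k\nabla_kg_{ik}$, whose divergence is zero. The gradient space is
$$\cG=\{\nabla\cdot h: h\in\cF^d\}=\operatorname{span}\{\tau_xF-F: F\in\cF,\ x\in\Z^d\}\,.$$
Thus $\sum_Af_A\sigma_A\in\cG$ if and only if $f_\emptyset=0$ and $\sum_xf_{A+x}=0$ for every $A\neq\emptyset$.

\section{The models}\label{sec:models}

\subsection{Gibbs measures}

An \emph{interaction} is a translation invariant real family $J=(J_A)_{|A|\geq2}$ which vanishes on sets of large diameter. Given $\lambda\in\R$, the formal Hamiltonian is $H=-\sum_AJ_A\sigma_A-\lambda\sum_x\sigma_x$. The \emph{Ising interaction} is the one in \eqref{ising}, always with $K\neq0$. For finite $\Lambda$, let $H_\Lambda$ be the sum of the terms that meet $\Lambda$, and set
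$$\gamma_\Lambda F=\frac{\sum_{\eta_\Lambda}Fe^{-H_\Lambda}}{\sum_{\eta_\Lambda}e^{-H_\Lambda}}\,.$$
We have $\gamma_{\Lambda'}\gamma_\Lambda=\gamma_{\Lambda'}$ for $\Lambda\subset\Lambda'$. A probability $\mu$ is a Gibbs measure for $(J,\lambda)$ if $\mu(\gamma_\Lambda F)=\mu(F)$ for all $\Lambda$ and $F$. Gibbs measures have full support, and translation invariant ones exist \cite{Ge}.

A local function $n$ is \emph{null}, written $n\in\cN_\lambda$, if $\gamma_\Lambda n=0$ for some $\Lambda$. It is \emph{canonically null}, written $n\in\cN_c$, if for some $\Lambda$ this holds for all $\lambda$. Expanding in powers of the fugacity $z=e^{2\lambda}$, the latter means that $ne^{-H_\Lambda}$ has zero sum over the configurations with any given boundary condition and any given number of particles in $\Lambda$. Both $\cN_\lambda$ and $\cN_c$ are translation invariant vector spaces.

\subsection{The jump rates}

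A \emph{cell} is an operator
$$LF=\sum_{A\neq\emptyset}c_A\,\partial_AF\,,$$
where the rates $c_A$ are local functions and only finitely many are non zero. It is convenient to allow rates of either sign. The \emph{generator} with cell $L$ is
$$\cL=\sum_{x\in\Z^d}L_x=\sum_A\bar c_A\partial_A\,,\qquad L_x=\tau_xL\tau_{-x}\,,\qquad \bar c_A=\sum_x\tau_xc_{A-x}\,.$$
It is \emph{Markov} if all $\bar c_A\geq0$. Every translation covariant dynamics of finite range is of this form. We call $L$ and $\cL$ \emph{conservative} if $c_A(\eta)=0$ unless $\eta$ and $\eta^A$ have the same number of particles in $A$. For a conservative generator we consider only conservative cells. An \emph{exclusion process} is a conservative Markov generator with $\bar c_A=0$ unless $|A|=2$.

A generator has many cells. One of them is $\sum_A^*\bar c_A\partial_A$, where $\sum^*$ runs over one set in each translation class. If $\varphi_A\in\cF$ and $\varphi_{A+x}=\tau_x\varphi_A$, then every cell satisfies
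\begin{equation}\label{indep}
\sum_Ac_A\varphi_A-{\sum_A}^*\bar c_A\varphi_A\in\cG\,.
\end{equation}

\subsection{Invariant measures}

A probability $\mu$ is \emph{invariant} if $\mu(\cL F)=0$ for all $F\in\cF$. If the periodic Gibbs measures are invariant on all large tori, their limit points are invariant Gibbs measures in this sense.

The \emph{defect} of a cell is the local function
$$f_L(\eta)=\sum_A\Big[c_A(\eta^A)e^{-\partial_AH(\eta)}-c_A(\eta)\Big]\,.$$
If $\Lambda$ contains all the sets $A$ with $c_A\neq0$, the change of variables $\eta\mapsto\eta^A$ gives
\begin{equation}\label{adjoint}
\gamma_\Lambda(LF)=\gamma_\Lambda(f_LF)\,.
\end{equation}
Taking $F=1$ shows that $f_L\in\cN_\lambda$. If $L$ is conservative, then $f_L$ does not depend on $\lambda$ and $f_L\in\cN_c$.

We call $L$ \emph{balanced} if $f_L=0$. This says that, for every boundary condition, $c_Ae^{-H_\Lambda}$ is a divergence free flow on the finite set $\{0,1\}^\Lambda$, that is, a combination of cycles. Invariance gives only the following weaker condition, versions of which appear in \cite{Ku,DG}.

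\begin{lemma}\label{lem:stat}
If some Gibbs measure for $(J,\lambda)$ is invariant for $\cL$, then $f_L\in\cG$.
\end{lemma}

\begin{proof}
Let $\mu$ be this measure and $f=f_L=\sum f_A\sigma_A$. Let $\Phi$ be the sum of the finitely many translates $\tau_xf$ that depend on $\eta(0)$, and let $F=\Phi-\gamma_{\{0\}}\Phi$. Then $F$ is orthogonal in $L^2(\mu)$ to the functions that do not depend on $\eta(0)$. By \eqref{adjoint},
$$0=\mu(\cL F)=\sum_x\mu(F\tau_xf)=\mu(F\Phi)=\mu(F^2)\,.$$
Since $\mu$ has full support, $\Phi$ does not depend on $\eta(0)$. For $A\ni0$ the coefficient of $\sigma_A$ in $\Phi$ is $\sum_xf_{A+x}$, so this sum vanishes and $f\in f_\emptyset+\cG$. Integrating the null function $f$ against a translation invariant Gibbs measure gives $f_\emptyset=0$.
\end{proof}

\subsection{Gradient condition}

Let $L$ be conservative. For $a\in\R^d$ and $F\in\cF$ consider the formal sum
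\begin{equation}\label{Psi}
\Psi_{a,F}=\sum_{x\in\Z^d}\big[(a\cdot x)\eta(x)+\tau_xF\big]\,.
\end{equation}
Its increments $\partial_A\Psi_{a,F}$ are local functions, and they are translation covariant on transitions that conserve the number of particles. The \emph{current} $j\in\cF^d$ is defined by $a\cdot j=L\Psi_{a,0}$. By \eqref{indep}, its class modulo $\cG$ depends only on $\cL$. For nearest neighbor jumps, $j_i$ agrees modulo $\cG$ with the instantaneous current from $0$ to $e_i$. Since $L\tau_xF=\tau_xL_{-x}F$, we also have
\begin{equation}\label{LPsi}
L\Psi_{a,F}-(a\cdot j+\cL F)\in\cG\,.
\end{equation}

\begin{definition}
The generator satisfies the gradient condition if $j_i\in\cG$ for $i=1,\dots,d$.
\end{definition}

This is the generalized form of the condition used in \cite{Sa,DGG}. It is implied by the classical one.

\subsection{Functional Hodge decomposition}

The following algebraic fact is a standard instance of the exactness of the Koszul complex.

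\begin{lemma}\label{lem:koszul}
If $h\in\cF^d$ and $\nabla\cdot h=0$, then $h=C+\curl g$ with $C\in\R^d$ and $g$ local.
\end{lemma}

\begin{proof}
Translations act freely on the non constant monomials. Treating one orbit at a time, we may regard the $h_i$ as Laurent polynomials in $t_1,\dots,t_d$ with $\sum_i(t_i-1)h_i=0$. Suppose that $h_i=0$ for $i>m$. Setting $t_1=\dots=t_{m-1}=1$ shows that $h_m=\sum_{k<m}(t_k-1)g_{mk}$. Subtracting the corresponding circulation makes $h_i=0$ for $i\geq m$. We do this for $m=d,\dots,1$.
\end{proof}

\begin{definition}\label{def:hodge}
The pair $(J,\lambda)$ has the \emph{Hodge property} if every $h\in\cF^d$ with $\nabla\cdot h\in\cN_\lambda$ can be written as
$$h=C+\curl g+n\,,\qquad C\in\R^d\,,\quad g\ \text{local}\,,\quad n\in\cN_\lambda^d\,.$$
The interaction $J$ has the \emph{canonical Hodge property} if the same holds with $\cN_c$ in place of $\cN_\lambda$.
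\end{definition}

Taking the divergence in one direction and using Lemma \ref{lem:koszul} in the other, these properties are equivalent to
\begin{equation}\label{intrinsic}
\cN\cap\cG=\{\nabla\cdot n:n\in\cN^d\}
\end{equation}
for $\cN=\cN_\lambda$ and $\cN=\cN_c$ respectively. The right-hand side is the span of the functions $\tau_xn-n$ with $n\in\cN$. Hence the properties do not depend on the choice of a basis of $\Z^d$.

\section{Local cycles and currents}\label{sec:main}

\subsection{The decomposition}

Our basic result concerns only the equilibrium system. It is proved in Section \ref{sec:proof}.

\begin{theorem}\label{th:hodge}
Let $J$ be the Ising interaction in dimension $d\geq2$.
\begin{enumerate}
\item If $d\geq3$ or $\lambda\neq0$, then $(J,\lambda)$ has the Hodge property.
\item The interaction $J$ has the canonical Hodge property.
\end{enumerate}
\end{theorem}

By \emph{elementary moves} we mean nearest neighbor jumps of one particle when $\cL$ is conservative, and single spin flips otherwise.

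\begin{theorem}\label{th:cycles}
Let $J$ be the Ising interaction in dimension $d\geq2$, and let some Gibbs measure for $(J,\lambda)$ be invariant for $\cL$. Suppose that $\cL$ is conservative, or that $d\geq3$, or that $\lambda\neq0$. Then $\cL$ has a balanced cell, which is conservative if $\cL$ is. If $\cL$ is Markov and all elementary moves have positive rate, this cell can be chosen with non negative rates.
\end{theorem}

\begin{proof}
Let $\cN=\cN_c$ if $\cL$ is conservative and $\cN=\cN_\lambda$ otherwise. We first show that every $n\in\cN$ is the defect of a cell made of elementary moves. Take a large cube $\Lambda$ and fix the boundary condition, of which only finitely many variables matter. The function $ne^{-H_\Lambda}$ has zero sum on each connected component of the graph of elementary moves in $\Lambda$. It is therefore the net inflow of a real flow $q$ on this graph, as one sees by using a spanning tree. The cell with rates $q(\eta,\eta^A)e^{H_\Lambda(\eta)}$ has defect $n$.

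Let $L$ be a cell of $\cL$. By Lemma \ref{lem:stat}, Theorem \ref{th:hodge} and \eqref{intrinsic}, we have $f_L=\nabla\cdot n$ with $n\in\cN^d$. Let $G^i$ be a cell of elementary moves with defect $n_i$. Then
\begin{equation}\label{newcell}
L-\sum_{i=1}^d\big(G^i_{e_i}-G^i\big)
\end{equation}
is a cell of $\cL$ with zero defect.

For the last assertion, let $S$ be the cell with Metropolis rates for the jumps across the bonds $\{0,e_i\}$, or for the flip at $0$. It is balanced. For small $\varepsilon>0$ the generator $\cL-\varepsilon\sum_xS_x$ is Markov and preserves the same Gibbs measure. Take a cell $L$ of it with non negative rates, and average the translates of \eqref{newcell} over a cube of side $N$. The result $L'$ is again a balanced cell of that generator. The terms with $G^i$ telescope, leaving $O(N^{d-1})$ translates of $\pm N^{-d}G^i$. Hence $L'+\sum_xw_xS_x$ has non negative rates for some finitely supported $w\geq0$ with $\sum_xw_x=O(1/N)$. For large $N$ we increase $w_0$ until $\sum_xw_x=\varepsilon$, and we obtain the required cell of $\cL$.
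\end{proof}

By \eqref{adjoint}, it follows that \emph{all} Gibbs measures for $(J,\lambda)$ are invariant, translation invariant or not. In the conservative case this holds for every $\lambda$.

\begin{remark}\label{re:kunsch}
The exception in Theorem \ref{th:cycles}, and hence in Theorem \ref{th:hodge}(1), is necessary. For $d=2$ and $\lambda=0$ take the rate $c_{\{0\}}=e^{-2K\sigma_0(\sigma_{e_1}+\sigma_{e_2})}$ of \cite{Ku}. Its defect is $e^{-2K\sigma_0(\sigma_{-e_1}+\sigma_{-e_2})}-c_{\{0\}}$, and expansion in monomials shows that this lies in $\cG$. So the periodic Gibbs measures and their limits are invariant. If there were a balanced cell, $\cL F$ would be null for every $F$. But $\cL\sigma_0=-2\sigma_0c_{\{0\}}$ is a non zero function of two adjacent rows, and by Lemma \ref{lem:slab} below it is not null.
\end{remark}

\subsection{Stationary current and gradient condition}

\begin{theorem}\label{th:main}
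Let $J$ be the Ising interaction in dimension $d\geq2$. Let $\cL$ be a conservative Markov generator which has an invariant Gibbs measure for $J$ and some value of $\lambda$.
\begin{enumerate}
\item For every $\lambda$ and every translation invariant Gibbs measure $\nu$ for $(J,\lambda)$ we have $\nu(j)=0$.
\item If $a\cdot j+\cL F\in\cG$ for some $a\in\R^d$ and $F\in\cF$, then $\partial_A\Psi_{a,F}(\eta)=0$ whenever $\bar c_A(\eta)>0$.
\end{enumerate}
In particular, $\cL$ satisfies the gradient condition only if all its transitions preserve the center of mass. An exclusion process with an invariant Ising measure is never of gradient type, unless all its rates vanish.
\end{theorem}

\begin{proof}
Let $L$ be a balanced conservative cell of $\cL$, and write $\Psi=\Psi_{a,F}$. Let $\Psi_\Lambda$ be the sum \eqref{Psi} restricted to a cube $\Lambda$ centered at the origin. For large $\Lambda$ we have $c_A\partial_A\Psi=c_A\partial_A\Psi_\Lambda$ for all $A$, so $L\Psi\in\cN_c$ by \eqref{adjoint}. Taking $F=0$ proves (1).

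Under the hypothesis of (2), $L\Psi\in\cN_c\cap\cG$ by \eqref{LPsi}. A second use of the canonical Hodge property gives $L\Psi=\nabla\cdot n$, where the $n_i$ are canonically null in some cube $\Lambda'$. For large $\Lambda$, the function $\tau_{-e_i}\Psi_\Lambda-\Psi_\Lambda$ equals $a_i\sum_{x\in\Lambda'}\eta(x)$ plus a function of the variables outside $\Lambda'$. Therefore, with $\nu$ as in (1),
$$\nu(\Psi_\Lambda L\Psi_\Lambda)=\sum_i\nu\big(n_i\,(\tau_{-e_i}\Psi_\Lambda-\Psi_\Lambda)\big)=0\,.$$
Also $\nu(L\Psi_\Lambda^2)=0$, because $L$ is balanced. Using \eqref{indep} in the last step,
$$0=\nu\big(L\Psi_\Lambda^2-2\Psi_\Lambda L\Psi_\Lambda\big)=\sum_A\nu\big(c_A(\partial_A\Psi)^2\big)={\sum_A}^*\nu\big(\bar c_A(\partial_A\Psi)^2\big)\,.$$
Since $\bar c_A\geq0$ and $\nu$ has full support, (2) follows. The last assertions are the case $F=0$, $a=e_1,\dots,e_d$.
\end{proof}

\section{Proof of Theorem \ref{th:hodge}}\label{sec:proof}

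We first reduce the Hodge property to a statement about the flux through a hyperplane. We then prove this statement with the transfer matrix, and finally we pass to canonical measures.

\subsection{Reduction to a slab}

Fix a basis of $\Z^d$ and call $x_d$ the \emph{height} of $x$. Translations of height zero are called \emph{horizontal}. An interaction is \emph{admissible} if there is $v\in\Z^d$, of height $m>0$, such that
\begin{itemize}
\item[(a)] if $J_A\neq0$ and $x,y\in A$, then $y_d-x_d<m$ or $y-x=v$;
\item[(b)] the function $\sum_{A\supset\{0,v\}}J_A\sigma_A$ vanishes nowhere.
\end{itemize}
The Ising interaction is admissible with $v=e_d$. Let $\cF_0$ be the space of local functions of the slab $\{0\leq x_d<2m\}$, and let $\cG'=\sum_{i<d}\nabla_i\cF$. Let $\widehat\cF=\cF[z,z^{-1}]$ be the space of Laurent polynomials in $z=e^{2\lambda}$ with local coefficients. Let $\widehat\cN$ consist of those $n\in\widehat\cF$ for which there is a $\Lambda$ such that $\gamma_\Lambda n=0$ for all $\lambda$.

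\begin{lemma}\label{lem:slab}
If $J$ is admissible, then $\cF=\cF_0\oplus\cN_\lambda$. The projection $\cR$ onto $\cF_0$ commutes with horizontal translations. For $F\in\widehat\cF$ we have $\cR F\in\widehat\cF$ and $F-\cR F\in\widehat\cN$.
\end{lemma}

\begin{proof}
Let $\phi_x=\lambda+\sum_{A\ni x}J_A\sigma_{A\setminus\{x\}}$. If $G$ does not depend on $\eta(x)$, then
$$n_G=\big[\eta(x)e^{-2\phi_x}-1+\eta(x)\big]G$$
satisfies $\gamma_{\{x\}}n_G=0$. Let $y$ be a highest site on which $F$ depends, suppose that $y_d\geq2m$, and put $x=y-v$. Freeze all variables except $\eta(x)$ and $\eta(y)$. Write $F^{ik}$ for the value of $F$ at $\eta(x)=i$, $\eta(y)=k$, and likewise $G^k$ and $\phi_x^k$. Then $F-n_G$ is independent of $\eta(y)$ provided that
$$G^1-G^0=F^{00}-F^{01}\,,\qquad e^{-2\phi_x^1}G^1-e^{-2\phi_x^0}G^0=F^{11}-F^{10}\,.$$
By (b), the determinant of this system is $z^{-1}$ times a non zero number independent of $z$. Hence it has a solution $G$, which lies in $\widehat\cF$ if $F$ does. By (a), the new variables in $F-n_G$ have heights in $[y_d-2m,y_d-1]$. After finitely many steps no variable of height $\geq2m$ is left. The variables of negative height are then removed in the same way, starting from the lowest and taking $x=y+v$. This proves $\cF=\cF_0+\cN_\lambda$, with the stated dependence on $z$.

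Suppose now that $F\in\cF_0$ and $\gamma_\Lambda F=0$ with $\Lambda\neq\emptyset$. If $\Lambda$ has a site of height $\geq m$, let $x$ be a highest site of $\Lambda$ and $y=x+v$. Otherwise let $x$ be a lowest site and $y=x-v$. In both cases $y\notin\Lambda$, and by (a) the function
$$\Xi=\sum_{\eta_{\Lambda\setminus\{x\}}}Fe^{-H_{\Lambda\setminus\{x\}}}$$
does not depend on $\eta(y)$. With $H'=H_\Lambda-H_{\Lambda\setminus\{x\}}$, we have $\sum_{\eta(x)}\Xi\,e^{-H'}=0$ for both values of $\eta(y)$. By (b), the $2\times2$ matrix $e^{-H'}$ indexed by $\eta(x)$ and $\eta(y)$ is invertible. So $\Xi=0$, that is, $\gamma_{\Lambda\setminus\{x\}}F=0$. Induction gives $F=0$, and the sum is direct. Both summands are invariant under horizontal translations, so $\cR$ commutes with them.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $J$ be admissible. Then $(J,\lambda)$ has the Hodge property if and only if
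\begin{equation}\label{flux}
q\in\cF_0\,,\quad\nabla_dq\in\cN_\lambda+\cG'\qquad\Longrightarrow\qquad q\in\R+\cG'\,.
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{flux} and let $\nabla\cdot h\in\cN_\lambda$. Then \eqref{flux} applies to $q=\cR h_d$, so $q=C+\sum_{i<d}\nabla_ig_i$. With $p_i=h_i+\nabla_dg_i$ we get $\nabla\cdot h=\nabla_d(h_d-q)+\sum_{i<d}\nabla_ip_i$. Applying $\cR$ gives $\sum_{i<d}\nabla_i\cR p_i=0$. Thus
\begin{equation}\label{divnull}
\nabla\cdot h=\nabla_d(h_d-\cR h_d)+\sum_{i<d}\nabla_i(p_i-\cR p_i)\,,
\end{equation}
which proves \eqref{intrinsic}. Conversely, a function $q$ as in \eqref{flux} is the last component of a field with null divergence. The Hodge property gives $q\in\R+\cG'+\cN_\lambda$, and we apply $\cR$.
\end{proof}

\subsection{The transfer matrix}

For later use we work with a slightly larger family of models. For $r\geq1$ let $J^{(r)}$ have coupling $K\neq0$ on the pairs $\{x,x+e_i\}$, $i<d$, and $\{x,x+v\}$, where $v=re_d$. This interaction is admissible, and $J^{(1)}$ is the Ising interaction.

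Let $\mathbb V=\Z^{d-1}\times\{0,\dots,r-1\}$, and write $x\sim y$ if $x-y=\pm e_i$ for some $i<d$. Attach a copy of $\mathbb C^2$, with basis $|\pm\rangle$, to each site of $\mathbb V$. Let $\mathfrak A$ be the algebra of operators acting on finitely many sites. On one site define
$$Z|s\rangle=s|s\rangle\,,\qquad X|s\rangle=|-s\rangle\,,\qquad t=e^KI+e^{-K}X\,.$$
Thus $\langle s|t|s'\rangle=e^{Kss'}$, and $t$ is invertible. Let $\vartheta$ be the automorphism of $\mathfrak A$ given by $a\mapsto tat^{-1}$ at every site. Let $u$ be the automorphism $a\mapsto UaU^{-1}$, where
$$U=\exp\Big(K\sum_{\{x,y\}:\,x\sim y}Z_xZ_y+\lambda\sum_xZ_x\Big)\,.$$
For a given $a$ only finitely many factors of $U$ matter. Put $\alpha=\vartheta u$.

Define a linear map $\Theta:\cF\to\mathfrak A$ on monomials as follows. Replace $\sigma_{x+nv}$, for $x\in\mathbb V$ and $n\in\Z$, by $\alpha^n(Z_x)$, and order the factors so that $n$ increases from left to right. Then $\Theta$ commutes with horizontal translations and $\Theta\tau_v=\alpha\Theta$.

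We claim that $\Theta$ vanishes on $\cN_\lambda$. Restrict $U$ and $\bigotimes t$ to a large finite part of $\mathbb V$, and let $T=(\bigotimes t)U$. If $F$ is a product of functions $F_n$ of the layers $\mathbb V+nv$, $|n|\leq N$, regarded as diagonal operators, then
$$T^N\Theta(F)T^N=F_{-N}\,T\,F_{-N+1}\,T\cdots T\,F_N\,.$$
By linearity, for any $F$ and large $N$ the entries of the left-hand side are the sums of $F$ times the Boltzmann weight over the layers $|n|<N$, with the two outer layers fixed. They vanish if $F$ is null, and $T$ is invertible. This proves the claim.

\begin{proposition}\label{pr:der}
Suppose that $d\geq3$ or $\lambda\neq0$. Let $Q\in\mathfrak A$, and let $\delta$ be the derivation $\delta a=\sum_{x\in\Z^{d-1}}[\tau_xQ,a]$. If $\delta$ commutes with $\alpha$, then $\delta=0$.
\end{proposition}

We first show that the proposition implies \eqref{flux} for $J^{(r)}$, and hence Theorem \ref{th:hodge}(1). With $\mathsf c=\cosh2K$ and $\mathsf s=\sinh2K$, put
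\begin{equation}\label{Zprime}
Z'=tZt^{-1}=\frac{\mathsf cZ-ZX}{\mathsf s}\,,\qquad Z''=t^{-1}Zt=\frac{\mathsf cZ+ZX}{\mathsf s}\,.
\end{equation}
Then $\alpha(Z_x)=Z'_x$, and $I,Z,Z',ZZ'$ form a basis of the $2\times2$ matrices. So $\Theta$ is a linear bijection from the complexification of $\cF_0$ onto $\mathfrak A$.

Let $q$ satisfy the hypothesis of \eqref{flux}, and put $Q=\Theta q$. We have $\tau_vq-q\in\cN_\lambda+\cG'$, so $\alpha Q-Q$ is a sum of horizontal gradients. Hence $\delta$ commutes with $\alpha$, and $\delta=0$. Expand the formal sum $\sum_x\tau_xQ$ in tensor products of $I,X,Z,XZ$. The finitely many terms that act non trivially at a given site have a sum that commutes with all matrices at that site, so their coefficients vanish. Thus the coefficients of $Q$ sum to zero along every horizontal orbit of non trivial products. This means that $Q$ is a constant plus horizontal gradients. Applying $\Theta^{-1}$ and taking real parts gives $q\in\R+\cG'$.

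The next three subsections prove Proposition \ref{pr:der}.

\subsection{The terms of maximal length}

For $w\sim x$ define
$$D^\pm_{w,x}=X_w\exp\Big(\pm2Z_w\Big(\lambda+K\sum_{x'\sim w,\ x'\neq x}Z_{x'}\Big)\Big)\,,\qquad B^\pm_{w,x}=\frac{\mathsf c}{\mathsf s}\,Z_w\big(I\pm D^\pm_{w,x}\big)\,.$$
These operators act only on $w$ and on its neighbors other than $x$, and $D^\pm_{w,x}$ is invertible. We have $u^{\mp1}(X_w)=D^\pm_{w,x}(\mathsf c\pm\mathsf sZ_wZ_x)$. Hence, by \eqref{Zprime},
\begin{equation}\label{motion}
u^{-1}(Z''_w)=B^+_{w,x}-D^+_{w,x}Z_x\,,\qquad u(Z'_w)=B^-_{w,x}-D^-_{w,x}Z_x\,.
\end{equation}

Since $\delta$ commutes with $\alpha$, we may define $\tilde\delta=u\delta u^{-1}=\vartheta^{-1}\delta\vartheta$. Put $\beta(a,a')=[\delta a,a']$ and $\tilde\beta(a,a')=[\tilde\delta a,a']$. Then
\begin{equation}\label{twoways}
\tilde\beta(a,a')=u\,\beta(u^{-1}a,u^{-1}a')=\vartheta^{-1}\beta(\vartheta a,\vartheta a')\,.
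\end{equation}
If $a$ and $a'$ commute, the Leibniz rule gives $\beta(a,a')=\beta(a',a)$.

Call $\{x\in\mathbb V:x_1=i\}$ the column $i$. Let $k\geq0$ be the least integer such that $\beta(a,a')=0$ whenever, for some $i$, $a$ acts on the columns $\leq i$ and $a'$ on the columns $>i+k$. It is finite because $Q$ is local. As $\vartheta$ preserves supports, $\tilde\beta$ has the same property.

Take $x$ in column $0$ and $y$ in column $k$, and let $w=x-e_1$. The operators $B^+_{w,x}$ and $D^+_{w,x}$ act on the columns $\leq-1$. By \eqref{motion}, \eqref{twoways} and the Leibniz rule,
$$0=u^{-1}\tilde\beta(Z''_w,Z_y)=-D^+_{w,x}\,\beta(Z_x,Z_y)\,.$$
Applying $\alpha$ as well, we obtain
\begin{equation}\label{ends}
\beta(Z_x,Z_y)=\beta(Z'_x,Z'_y)=0\,.
\end{equation}
If $k=0$, take $y=x$. Then $\delta Z_x$ commutes with $Z_x$. It also anticommutes with $Z_x$, because $Z_x^2=I$. So $\delta Z_x=0$ and $\delta Z'_x=\alpha\delta Z_x=0$. Since $Z$ and $Z'$ generate the $2\times2$ matrices, $\delta=0$.

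From now on we assume $k\geq1$ and look for a contradiction. By the minimality of $k$ and by \eqref{ends}, there are $x$ and $y$ as above for which $\beta(Z_x,Z'_y)$ or $\beta(Z'_x,Z_y)$ is not zero. Reflection of the first coordinate commutes with $u$ and $\vartheta$ and exchanges the two cases. So we may assume that
$$b:=\beta(Z_x,Z'_y)\neq0\,.$$

We have $b=[\delta Z_x,Z'_y]=[\delta Z'_y,Z_x]$. The first expression acts on the columns $\leq k$ and the second on the columns $\geq0$. By \eqref{ends}, $\delta Z_x=p_0+p_1Z_y$ with $p_0,p_1$ trivial at $y$, and $\delta Z'_y=p'_0+p'_1Z'_x$ with $p'_0,p'_1$ trivial at $x$. Since $[Z,Z']=-2X/\mathsf s$, we find
\begin{equation}\label{shape}
b=X_x\otimes b_0\otimes X_y\,,
\end{equation}
where $b_0$ acts on the other sites of the columns $0,\dots,k$. Moreover, by \eqref{ends}, $b$ commutes with $Z_{y'}$ for every $y'\neq y$ in column $k$.

Let $y^-=y-e_1$ and $\tau=\tau_{-e_1}$. We compute $\tilde\beta(Z''_w,uZ'_y)$ in two ways. By the first identities in \eqref{motion} and \eqref{twoways}, it equals $-u(D^+_{w,x}b)$. On the other hand, $\tilde\delta Z''_w$ commutes with $B^-_{y,y^-}$ and $D^-_{y,y^-}$, which act on the columns $\geq k$. By the second identities, it therefore equals
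$$-D^-_{y,y^-}\,\tilde\beta(Z''_w,Z_{y^-})=-D^-_{y,y^-}\,\vartheta^{-1}\beta(Z_w,Z'_{y^-})\,.$$
We arrive at the equation
\begin{equation}\label{key}
u\big(D^+_{w,x}\,b\big)=D^-_{y,y^-}\,\vartheta^{-1}(\tau b)\,.
\end{equation}

\subsection{Dimension three and higher}

Put $Y_1=X_we^{-2KZ_wZ_x}$ and $Y_2=X_ye^{2KZ_yZ_{y^-}}$. Then $u(D^+_{w,x})=Y_1$ and $D^-_{y,y^-}=u(Y_2)$, and these two operators have disjoint supports. So \eqref{key} reads
$$u(p)=Y_1^{-1}\vartheta^{-1}(\tau b)\,,\qquad\text{where } p=Y_2^{-1}b\neq0\,.$$
Let $n$ be the largest second coordinate of a site on which $b$ acts non trivially. By \eqref{shape}, $x_2,y_2\leq n$. Hence both $p$ and $u(p)$ act only on sites whose second coordinate is at most $n$.

Take $x'$ with $x'_2=n$ and put $w'=x'+e_2$. Since $d\geq3$, we have $w'\sim x'$. As $u(p)$ commutes with $Z''_{w'}$, the operator $p$ commutes with $B^+_{w',x'}-D^+_{w',x'}Z_{x'}$. It also commutes with $B^+_{w',x'}$ and $D^+_{w',x'}$, whose supports are disjoint from its own. It follows that $p$, and hence $u(p)$, commutes with $Z_{x'}$.

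By \eqref{shape}, $p$ anticommutes with $Z_x$. Since $\vartheta$ fixes $X$, also $u(p)$ anticommutes with $Z_{y^-}$. So $x_2,y_2<n$, and $Y_1,Y_2$ commute with every $Z_{x'}$ with $x'_2=n$. Consequently $b$ and $\vartheta^{-1}(\tau b)$ commute with all these $Z_{x'}$. Thus $b$ commutes with $Z_{x'}$ and $Z'_{x'}$ whenever $x'_2=n$, contrary to the choice of $n$. This proves Proposition \ref{pr:der} for $d\geq3$.

\subsection{Dimension two}

Now $\mathbb V$ is the disjoint union of $r$ chains. By \eqref{key}, $b$ is fixed by the linear bijection
$$a\longmapsto\tau^{-1}\vartheta\big((D^-_{y,y^-})^{-1}u(D^+_{w,x}a)\big)\,,$$
which is a tensor product of linear bijections, one for each chain. Let $\Phi$ be the factor for the chain of $x$. Let $\mathfrak B$ be the space of operators on this chain obtained from $b$ by applying linear functionals to the other chains. It is non zero and finite dimensional, and $\Phi\mathfrak B=\mathfrak B$. So there is a non zero $b'\in\mathfrak B$ with $\Phi b'=\kappa b'$ and $\kappa\neq0$. When $r=1$ we simply have $b'=b$ and $\kappa=1$.

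Identify this chain with $\Z$. By \eqref{shape}, $b'=X\otimes\Gamma$ on the sites $0,\dots,k$, where $\Gamma\neq0$ acts on $(\mathbb C^2)^{\otimes k}$. Put $\epsilon=-1$ if $y$ belongs to the chain, and $\epsilon=1$ otherwise. In the first case the last tensor factor of $\Gamma$ is $X$. In the second case $b'$ commutes with $Z_k$. Let $X^{(-1)}=X$ and $X^{(1)}=I$. The eigenvalue equation is
\begin{equation}\label{key2}
u\big(D^+_{-1,0}\,b'\big)=\kappa\,e^{(1-\epsilon)Z_k(\lambda+KZ_{k+1})}\,X_k^{(\epsilon)}\,\vartheta^{-1}(\tau b')\,.
\end{equation}
We evaluate the left-hand side using the commuting factors of $U$ one at a time. Conjugation by $e^{Z_{-1}(\lambda+KZ_{-2})}$ turns $D^+_{-1,0}$ into $X_{-1}$. The factor $e^{KZ_{-1}Z_0}$ commutes with $X_{-1}X_0$. Conjugation by $e^{Z_k(\lambda+KZ_{k+1})}$ produces the exponential on the right-hand side of \eqref{key2}. The only other factor that matters is
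$$U'=\exp\Big(\sum_{i=0}^{k-1}Z_i(\lambda+KZ_{i+1})\Big)\,.$$
Cancelling the exponential and $X_{-1}$, and setting $W=(t^{\otimes k}\otimes I)U'$, we obtain
\begin{equation}\label{inter}
W\,(X\otimes\Gamma)=\kappa\,(\Gamma\otimes X^{(\epsilon)})\,W
\end{equation}
on the sites $0,\dots,k$.

For $s,s'=\pm1$ define the operator $W_{s,s'}=(I\otimes\langle s'|)\,W\,(|s\rangle\otimes I)$ on $(\mathbb C^2)^{\otimes k}$. Then \eqref{inter} becomes
\begin{equation}\label{inter2}
W_{-s,\epsilon s'}\,\Gamma=\kappa\,\Gamma\,W_{s,s'}\,.
\end{equation}
These are the transfer matrices of a diagonal strip with boundary spins $s$ and $s'$. Explicitly, for $\zeta,\zeta'\in\{\pm1\}^k$ and with $\zeta_0=s$,
\begin{equation}\label{entries}
\langle\zeta'|W_{s,s'}|\zeta\rangle=\mathbf 1_{\{\zeta_k=s'\}}\prod_{i=0}^{k-1}e^{\zeta_i(\lambda+K\zeta_{i+1}+K\zeta'_{i+1})}\,.
\end{equation}

A pair of square matrices defines a module over the free complex algebra on two generators. We call a simple module \emph{trivial} if both matrices are zero.

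\begin{lemma}\label{lem:irr}
For each $s'$, the module $(W_{+,s'},W_{-,s'})$ has exactly one non trivial composition factor, counted with multiplicity.
\end{lemma}

\begin{proof}
For $N\geq1$ define $\chi_0(s_1,\dots,s_N)=\prod_n\mathbf 1_{\{s_n=s'\}}$ and
\begin{equation}\label{chi}
\chi_{l+1}(s_1,\dots,s_N)=\sum_{\xi\in\{\pm1\}^N}\chi_l(\xi_1,\dots,\xi_N)\prod_{n=1}^Ne^{s_n(\lambda+K\xi_n+K\xi_{n+1})}\,,
\end{equation}
where $\xi_{N+1}=\xi_1$. By \eqref{entries}, $\tr(W_{s_N,s'}\cdots W_{s_1,s'})=\chi_k(s_1,\dots,s_N)$. We show by induction on $l$ that
$$\chi_l(s_1,\dots,s_N)=\tr(P_{s_N}\cdots P_{s_1})\qquad\text{for all }N\geq1\,,$$
where $P_\pm$ are positive semidefinite operators on a finite dimensional Hilbert space $\cH$, not both zero, with no common invariant subspace other than $0$ and $\cH$. This suffices. Indeed the characters of the two modules then differ by a multiple of the trivial character, and the characters of non isomorphic finite dimensional simple modules over a complex algebra are linearly independent \cite[Section 3.6]{E}.

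For $l=0$ take $\cH=\mathbb C$ and $P_s=\mathbf 1_{\{s=s'\}}$. Given $P_\pm$, let $\cH_\pm$ be their ranges. Let $\cH'=\cH_+\oplus\cH_-$ be the external orthogonal sum, with projections $\Pi_\pm$. Define $V:\cH'\to\cH$ by $V(\psi_+,\psi_-)=P_+^{1/2}\psi_++P_-^{1/2}\psi_-$, so that $V\Pi_sV^*=P_s$. Put
$$G=V^*V\,,\qquad\Pi=\Pi_+-\Pi_-\,,\qquad P'_s=e^{\lambda s}\,e^{Ks\Pi}\,G\,e^{Ks\Pi}\,.$$
The $P'_s$ are positive semidefinite and non zero. Insert $I=\sum_{\xi_n}\Pi_{\xi_n}$ to the right of each $P'_{s_n}$, and use $\tr(G\Pi_{\xi_N}\cdots G\Pi_{\xi_1})=\tr(P_{\xi_N}\cdots P_{\xi_1})$. This shows that the traces of products of the $P'_s$ are given by \eqref{chi}.

To prove irreducibility, note that
\begin{equation}\label{sign}
\frac{e^{-\lambda}P'_+-e^{\lambda}P'_-}{2\sinh2K}=\Pi_+G\Pi_+-\Pi_-G\Pi_-\,.
\end{equation}
The block $\Pi_sG\Pi_s$ is the restriction of $P_s$ to its range, so it is positive definite on $\cH_s$. Hence $\Pi_+$ and $\Pi_-$ are the positive and negative spectral projections of \eqref{sign}. Let $\mathcal E\subset\cH'$ be invariant under $P'_\pm$. By self-adjointness so is $\mathcal E^\perp$. Both are then invariant under $\Pi_\pm$, and therefore under $G$. Thus $V\mathcal E$ and $V\mathcal E^\perp$ are orthogonal. They are invariant under $P_\pm$, because $P_sV=V\Pi_sG$. So one of them is zero. Since $V$ is injective on each $\cH_s$, it does not annihilate any non zero subspace invariant under $\Pi_\pm$. Hence $\mathcal E=0$ or $\mathcal E^\perp=0$.
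\end{proof}

Fix $s'$. By \eqref{inter2}, $\Gamma$ is a non zero homomorphism from the module $(\kappa W_{s,s'})_{s=\pm}$ to the module $(W_{-s,\epsilon s'})_{s=\pm}$. A simple quotient of its image is a composition factor of both. Since $W$ is invertible, the ranges of $W_{+,s'}$ and $W_{-,s'}$ span the first module, so this quotient is not trivial. By Lemma \ref{lem:irr} it is the only non trivial factor of either module. Therefore $\kappa\tr W_{s,s'}=\tr W_{-s,\epsilon s'}$.

Let $M$ be the $2\times2$ matrix $M_{s,s'}=e^{s(\lambda+2Ks')}$. By \eqref{entries}, $\tr W_{s,s'}=(M^k)_{s,s'}$. We have proved that
$$\kappa\,(M^k)_{s,s'}=(M^k)_{-s,\epsilon s'}\qquad\text{for all }s,s'\,.$$
If $\epsilon=1$, the rows of $M^k$ are proportional. This is impossible, since $\det M=2\sinh4K\neq0$. If $\epsilon=-1$, then $\kappa>0$ and $\kappa^2=1$, so $(M^k)_{+,+}=(M^k)_{-,-}$. By the Cayley--Hamilton theorem $M^k=\theta M+\theta'I$, and $\theta\neq0$ because the off-diagonal entries of $M^k$ are positive. Hence $e^{\lambda+2K}=e^{-\lambda+2K}$, that is, $\lambda=0$. This completes the proof of Proposition \ref{pr:der}. \qed

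\subsection{Canonical measures}

Theorem \ref{th:hodge}(2) follows from part (1) and Proposition \ref{pr:can} below. We first show how to remove the dependence on the fugacity.

\begin{lemma}\label{lem:fug}
Every $g\in\widehat\cF$ can be written as $g=p+\tilde g+n$ with $p\in\R[z,z^{-1}]$, $\tilde g\in\cF$ and $n\in\widehat\cN$.
\end{lemma}

\begin{proof}
We claim that for $F\in\cF$ and $l\geq0$ there is a real polynomial $p$ such that, for all large $\Lambda$, $\gamma_\Lambda F=p(z)+O(z^l)$ as $z\to0$, uniformly in $\eta$. This is clear for $l=0$. For $l\geq1$ let $\Lambda_0$ be the support of $F$. Taylor's formula gives
$$\gamma_{\Lambda_0}F=F(0)+\sum_{i=1}^{l-1}z^iF_i+O(z^l)\,,\qquad F_i\in\cF\,,$$
where $F(0)$ is the value at the empty configuration. Applying $\gamma_\Lambda$ and using the case $l-1$ for each $F_i$ proves the claim. By exchanging particles and holes, the same holds as $z\to\infty$, in powers of $1/z$.

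Consequently there are $\Lambda$ and $p\in\R[z,z^{-1}]$ such that $\gamma_\Lambda(g-p)$ is bounded for $z\in(0,\infty)$. Indeed, we subtract the negative powers in the expansion at $0$ and the positive powers in the expansion at $\infty$. Up to a power of $z$, the partition function in $\Lambda$ is $\sum_{N=0}^{|\Lambda|}z^N\mathcal Z_N$, where the $\mathcal Z_N>0$ depend only on the boundary condition. The product of this polynomial with $\gamma_\Lambda(g-p)$ is a Laurent polynomial which is $O(1)$ at $0$ and $O(z^{|\Lambda|})$ at $\infty$. It therefore equals $\sum_{N=0}^{|\Lambda|}z^N\mathcal Z_Ng_N$ for some local functions $g_N$ of the variables outside $\Lambda$. Let $\tilde g$ be equal to $g_N$ on the configurations with $N$ particles in $\Lambda$. Then $\gamma_\Lambda(g-p-\tilde g)=0$ for all $z$.
\end{proof}

\begin{proposition}\label{pr:can}
If $J$ is admissible and $(J,\lambda)$ has the Hodge property for infinitely many $\lambda$, then $J$ has the canonical Hodge property.
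\end{proposition}

\begin{proof}
Let $h\in\cF^d$ with $\nabla\cdot h\in\cN_c$. The Laurent polynomial $q=\cR h_d$ lies in $\R+\cG'$ for infinitely many $z$, by Lemma \ref{lem:flux}. So all its coefficients lie in $\R+\cG'$. The derivation of \eqref{divnull} can therefore be carried out in $\widehat\cF$, and it gives $\nabla\cdot h=\nabla\cdot n$ with $n\in\widehat\cN^d$. Applying Lemma \ref{lem:koszul} to each coefficient of $h-n$, and then Lemma \ref{lem:fug} to the entries $g_{ik}$ with $i<k$, we find
$$h-\curl\tilde g-C(z)\in\widehat\cN^d\,,$$
where $\tilde g$ is antisymmetric and independent of $z$, and $C\in\R[z,z^{-1}]^d$. For large $\Lambda$ this gives $C(z)=\gamma_\Lambda(h-\curl\tilde g)$, which is bounded on $(0,\infty)$. So $C$ is constant. Then $h-\curl\tilde g-C$ does not depend on $z$, and it belongs to $\cN_c^d$.
\end{proof}

\section{Generic interactions, driven models and Green--Kubo formula}\label{sec:more}

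\subsection{Generic interactions}

Fix $r\geq1$. Let $\mathcal J$ be either the space of all interactions supported on subsets of translates of $\{0,\dots,r\}^d$, or its subspace of pair interactions. Both are finite dimensional.

\begin{theorem}\label{th:generic}
Let $d\geq2$. Lebesgue almost every $J\in\mathcal J$ has the canonical Hodge property. For such $J$, the conservative case of Theorem \ref{th:cycles} and all of Theorem \ref{th:main} hold.
\end{theorem}

\begin{proof}
Choose a basis of $\Z^d$ in which the height is the sum of the standard coordinates, and let $v$ have standard coordinates $(r,\dots,r)$. Condition (a) holds for every $J\in\mathcal J$. Condition (b) holds outside finitely many hyperplanes.

Let $J^*\in\mathcal J$ have coupling $1$ on the translates of $\{0,v\}$ and on the nearest neighbor bonds in the first $d-1$ standard directions. It satisfies (b). In the basis formed by these $d-1$ unit vectors and $v/r$, it is the interaction $J^{(r)}$ with $K=1$. By Section \ref{sec:proof}, $(J^*,1)$ has the Hodge property. This property does not depend on the basis, so $(J^*,1)$ satisfies \eqref{flux} in the basis chosen at the start of the proof.

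Let $\cF_{0,N}$ consist of the functions in $\cF_0$ that depend only on the cube $[-N,N]^d$. The hypothesis of \eqref{flux} is equivalent to $\cR\nabla_dq\in\cG'$. So \eqref{flux} holds if and only if, for every $N$, the linear map
$$\cF_{0,N}\big/\big(\cF_{0,N}\cap(\R+\cG')\big)\longrightarrow\cF/\cG'\,,\qquad q\longmapsto\cR\nabla_dq\,,$$
is injective. The elimination in Lemma \ref{lem:slab} can be performed along one list of sites for all admissible $J\in\mathcal J$, by treating every set allowed in $\mathcal J$ as present. Hence this map takes values in a fixed finite dimensional space. Its matrix entries are rational functions of the $e^{J_A}$ and of $e^\lambda$, regular at admissible points. Some maximal minor is non zero at $(J^*,1)$, and is therefore non zero almost everywhere.

Intersecting over $N$, we see that $(J,\lambda)$ has the Hodge property for almost every $(J,\lambda)$. By Fubini's theorem, Proposition \ref{pr:can} applies to almost every $J$. In the conservative case, the proofs in Section \ref{sec:main} use only the canonical Hodge property.
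\end{proof}

\subsection{Driven models and Green--Kubo formula}

In this subsection $J$ is the Ising interaction or an interaction as in Theorem \ref{th:generic}. We consider exclusion processes with cell $\sum_Ac_A\partial_A$, where $A$ runs over the bonds $\{0,e_i\}$ and $c_A>0$ whenever $\eta(0)\neq\eta(e_i)$. When the only particle of a configuration jumps from $0$ to $e_i$, the increment of $\Psi_{a,F}$ is $a_i$. Hence
\begin{equation}\label{lone}
c_A\,\partial_A\Psi_{a,F}\equiv0\ \text{ for all }A\qquad\Longrightarrow\qquad a=0\,.
\end{equation}

A \emph{driven lattice gas} \cite{KLS} has rates satisfying
$$c_A(\eta)=c_A(\eta^A)\exp\big(-\partial_AH'(\eta)+\partial_A\Psi_{E,0}(\eta)\big)\,,$$
where $E\in\R^d$ and $H'$ is any translation invariant Hamiltonian of finite range.

\begin{corollary}
If $E\neq0$, no Gibbs measure for $J$ is invariant for a driven lattice gas, whatever the choice of $H'$ and of the rates.
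\end{corollary}

\begin{proof}
Suppose that one is. Then any translation invariant Gibbs measure $\nu$ for $(J,\lambda)$ is invariant and satisfies $\nu(j)=0$. Write $H-H'=\sum_x\tau_xF$ and $\Psi=\Psi_{E,F}$, so that $c_A(\eta^A)e^{-\partial_AH}=c_A(\eta)e^{-\partial_A\Psi}$. By \eqref{LPsi} and the change of variables $\eta\mapsto\eta^A$,
$$0=\nu(E\cdot j+\cL F)=\sum_A\nu(c_A\partial_A\Psi)=\frac12\sum_A\nu\Big(c_A\,\partial_A\Psi\,\big(1-e^{-\partial_A\Psi}\big)\Big)\,.$$
The integrands are non negative, so $c_A\partial_A\Psi\equiv0$. By \eqref{lone}, $E=0$.
\end{proof}

Suppose finally that the rates satisfy detailed balance with respect to $H$, and let $\nu$ be a translation invariant Gibbs measure. When the compressibility is finite, the Green--Kubo formula \cite{Sp,VY} gives $a\cdot Da$ as a positive multiple of
\begin{equation}\label{GK}
\inf_{F\in\cF}\ \sum_A\nu\big(c_A(\partial_A\Psi_{a,F})^2\big)\,.
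\end{equation}
The choice $F=0$ gives the static part of $D$. For product measures Sasada \cite{Sa} proved that $D$ equals its static part exactly when the gradient condition holds.

\begin{corollary}
For $a\neq0$ the infimum in \eqref{GK} is not attained. In particular it is strictly smaller than the value at $F=0$, for every choice of reversible rates.
\end{corollary}

\begin{proof}
Let $F$ be a minimizer, put $\Psi=\Psi_{a,F}$, and let $L'$ be the cell with the signed rates $c_A\partial_A\Psi$. The first variation gives $\nu(L'\Psi_{0,G})=0$ for all $G\in\cF$. By \eqref{LPsi}, $\nu$ is invariant for the generator with cell $L'$. Hence $f_{L'}\in\cG$ by Lemma \ref{lem:stat}. Detailed balance gives $f_{L'}=-2L\Psi$, so $a\cdot j+\cL F\in\cG$. Theorem \ref{th:main}(2) and \eqref{lone} then give $a=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} A. Asselah, \emph{Nonreversible stationary measures for exchange processes}, Ann. Appl. Probab. \textbf{8} (1998).

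\bibitem{C1} Y. Chiba, \emph{Proof of absence of local conserved quantities in the mixed-field Ising chain}, arXiv:2307.16703.

\bibitem{C2} Y. Chiba, \emph{Proof of absence of local conserved quantities in two- and higher-dimensional quantum Ising models}, arXiv:2412.18903.

\bibitem{DG} L. De Carlo, D. Gabrielli, \emph{Gibbsian stationary non equilibrium states}, J. Stat. Phys. \textbf{168} (2017); arXiv:1703.02418.

\bibitem{DGG} L. De Carlo, D. Gabrielli, P. Gon\c calves, \emph{Hydrodynamic limit of an exclusion process with vorticity}, arXiv:2109.07897.

\bibitem{E} P. Etingof et al., \emph{Introduction to Representation Theory}, American Mathematical Society, 2011.

\bibitem{FHU} T. Funaki, K. Handa, K. Uchiyama, \emph{Hydrodynamic limit of one-dimensional exclusion processes with speed change}, Ann. Probab. \textbf{19} (1991), 245--265.

\bibitem{Ge} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, de Gruyter, 1988.

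\bibitem{G} C. Godr\`eche, \emph{Rates for irreversible Gibbsian Ising models}, arXiv:1302.5279.

\bibitem{GB} C. Godr\`eche, A. J. Bray, \emph{Nonequilibrium stationary states and phase transitions in directed Ising models}, arXiv:0911.4011.

\bibitem{KLS} S. Katz, J. L. Lebowitz, H. Spohn, \emph{Nonequilibrium steady states of stochastic lattice gas models of fast ionic conductors}, J. Stat. Phys. \textbf{34} (1984), 497--537.

\bibitem{KL} C. Kipnis, C. Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{Ku} H. K\"unsch, \emph{Non reversible stationary measures for infinite interacting particle systems}, Z. Wahrsch. Verw. Gebiete \textbf{66} (1984), 407--424.

\bibitem{N} Y. Nagahata, \emph{The gradient condition for one-dimensional symmetric exclusion processes}, J. Stat. Phys. \textbf{91} (1998), 587--602.

\bibitem{Sa} M. Sasada, \emph{On the Green--Kubo formula and the gradient condition on currents}, Ann. Appl. Probab. \textbf{28} (2018), 2727--2739.

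\bibitem{Sh} N. Shiraishi, \emph{Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field}, Europhys. Lett. \textbf{128} (2019), 17002.

\bibitem{ST} N. Shiraishi, H. Tasaki, \emph{The $S=\frac12$ XY and XYZ models on the two or higher dimensional hypercubic lattice do not possess nontrivial local conserved quantities}, arXiv:2412.18504.

\bibitem{Sp} H. Spohn, \emph{Large Scale Dynamics of Interacting Particles}, Springer, 1991.

\bibitem{T} H. Tasaki, \emph{A remark on the choice of stochastic transition rates in driven nonequilibrium systems}, arXiv:cond-mat/0407262.

\bibitem{VY} S. R. S. Varadhan, H.-T. Yau, \emph{Diffusive limit of lattice gas with mixing conditions}, Asian J. Math. \textbf{1} (1997), 623--678.

\end{thebibliography}

\end{document}
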